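\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\fin}{\mathcal{P}_f(\omega)}
\newcommand{\FP}{\mathit{FP}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sep}{\mathbin{\#}}
\newcommand{\seq}[1]{\langle #1_n\rangle_{n=0}^\infty}

\title{A Short Proof of the Multidimensional\\ Central Sets Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beiglb\"ock proved a theorem that contains both the Central Sets Theorem and
the Milliken--Taylor Theorem. We give a short proof of it. After a separator
is adjoined to the semigroup, a tuple of finite products becomes a single
word, whose letters can be replaced one by one by an idempotent ultrafilter
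without changing its colour. No partition theorem is assumed: we need only the
basic properties of $\beta S$ and Ellis's lemma.
\end{abstract}

\section{Introduction}

Every finite colouring of the positive integers $\N$ admits monochromatic
arithmetic progressions of every finite length (van der Waerden \cite{vdW}),
and an infinite sequence all of whose finite sums have one colour (Hindman
\cite{H}). Furstenberg's Central Sets Theorem \cite{F} produces both kinds of
structure at once. In another direction, Milliken \cite{M} and Taylor \cite{T}
extended Hindman's Theorem to colourings of $k$-element sets. Beiglb\"ock
\cite{B} joined these two extensions.

We state his result in his notation. Let $\omega=\{0,1,2,\ldots\}$, and let
$\fin$ consist of the finite nonempty subsets of $\omega$. For $F,G\in\fin$,
the relation $F<G$ means $\max F<\min G$. The family of $k$-element subsets of
$S$ is $[S]^k$. Given a sequence $\seq x$ in a commutative semigroup, let
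\[
[\FP(\seq x)]^k_<:=\Bigl\{\Bigl\{\prod_{n\in F_1}x_n,\ldots,
\prod_{n\in F_k}x_n\Bigr\}: F_1<\cdots<F_k\text{ in }\fin\Bigr\}.
\]
Finally, $\Phi:=\{g\in\omega^\omega: g(n)\le n\text{ for every }n\}$.

\begin{theorem}[Beiglb\"ock]\label{main}
Suppose that $S$ is a commutative semigroup and that $\beta S$ contains a
nonprincipal minimal idempotent. Let $y_{l,t}\in S$ for $l,t\in\omega$, let
$k,r\ge1$, and let $[S]^k=A_1\cup\cdots\cup A_r$. Then one can find
$i\in\{1,\ldots,r\}$, elements $a_0,a_1,\ldots$ of $S$ and sets
$\alpha_0<\alpha_1<\cdots$ in $\fin$ with
\[
\Bigl[\FP\Bigl(\Bigl\langle a_n\prod_{t\in\alpha_n}y_{g(n),t}
\Bigr\rangle_{n=0}^\infty\Bigr)\Bigr]^k_<\subseteq A_i
\qquad\text{for every }g\in\Phi.
\]
\end{theorem}

The conclusion includes the assertion that the $k$ products are always
distinct. This is the only purpose for which we shall need the idempotent to
be nonprincipal.

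The idea of our proof can be seen when $k=2$. We write a pair as a word
$s\sep s'$ and make the separator $\#$ an element of a larger semigroup. Then
words containing the idempotent ultrafilter $e$ also have a colour. By
continuity, each new term $x_n$ can be chosen so that the colouring cannot
distinguish it from $e$ in finitely many prescribed contexts. Since $ee=e$,
the colour is then constant along every chain such as
\[
x_0x_2\sep x_3x_7\;\to\;x_0x_2\sep x_3e\;\to\;x_0x_2\sep e
\;\to\;x_0e\sep e\;\to\;e\sep e,
\]
and all these chains end in the same word.

\section{Preliminaries on ultrafilters}

The space $\beta S$ consists of the ultrafilters on $S$, the points of $S$
being identified with the principal ones. We use the following standard facts;
see \cite[Chapters 2--4]{HS}.

\begin{enumerate}
\item[(U1)] The space $\beta S$ is compact and Hausdorff, $S$ is dense in it,
and the sets $\cl A=\{p:A\in p\}$, $A\subseteq S$, form a base of clopen sets.
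Every map from $S$ to a finite discrete space extends continuously to
$\beta S$. If $f$ is a continuous map from $\beta S$ to such a space, then
$\{s\in S:f(s)=f(p)\}\in p$ for every $p\in\beta S$.

\item[(U2)] The multiplication of a semigroup $S$ extends to an associative
multiplication on $\beta S$ for which $p\mapsto sp$ and $p\mapsto pq$ are
continuous whenever $s\in S$ and $q\in\beta S$. The same holds coordinatewise
in $(\beta S)^d$, for $s\in S^d$ and $q\in(\beta S)^d$. An identity of $S$ is
an identity of $\beta S$. If $S$ is a subsemigroup of $M$, then $\beta S$ is
identified, as a space and as a semigroup, with the closure of $S$ in
$\beta M$.

\item[(U3)] (Ellis's lemma.) A nonempty compact Hausdorff semigroup in which
all maps $p\mapsto pq$ are continuous contains an idempotent.
\end{enumerate}

A \emph{minimal idempotent} is an element $e=ee$ of $K(\beta S)$, the smallest
two-sided ideal of $\beta S$. All we need to know about $K(\beta S)$ is that
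every nonempty two-sided ideal contains it.

Idempotent ultrafilters entered the subject with the Galvin--Glazer proof of
Hindman's Theorem, and Bergelson and Hindman \cite{BH} applied them to
colourings of $[\N]^k$. The proof in \cite{B} develops their method by
constructing a tree whose successor sets belong to $e$. Bergelson, Hindman and
Williams \cite{BHW} described Milliken--Taylor systems by tensor products of
idempotents. Goswami and Patra \cite{GP} used that approach to obtain stronger
and polynomial forms of Theorem~\ref{main} in $\N$.

Our word $e\sep\cdots\sep e$ is the tensor power of \cite{BHW} in another
notation. The idea of letting each new term imitate a limit object over the
earlier terms is familiar from the end-homogeneous sequences of Erd\H{o}s and
Rado \cite{ER}. It also underlies the nonstandard and model-theoretic proofs
of the Milliken--Taylor Theorem in \cite{DGL} and \cite{CZ}, which are the
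closest in spirit to our substitution argument.

Lemma~\ref{J} below is well known, and \cite{B} quotes it without proof. The
product semigroup in which we prove it goes back to \cite{FK} and \cite{BFHK}.
Making ultrafilters agree one coordinate at a time is the plan of Ghosh's proof
of the Hales--Jewett Theorem \cite{G}; see also Di Nasso's proof of van der
Waerden's Theorem \cite{D}, which uses neither idempotent nor minimal
ultrafilters. Where \cite{G} applies the pigeonhole principle to products of
powers of two ultrafilters, we take the two to be idempotent, and the induction
step becomes an identity.

\section{The proof of the main theorem}

One lemma is needed. It supplies a single pair $a_n,\alpha_n$.

\begin{lemma}\label{J}
Let $S$ be a commutative semigroup, let $y_{l,t}\in S$ for $l,t\in\omega$, and
let $A\in e\in K(\beta S)$. For all $m,n\in\omega$ there are $a\in S$ and
$\alpha\in\fin$ such that $\min\alpha>m$ and
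$a\prod_{t\in\alpha}y_{l,t}\in A$ for $l=0,\ldots,n$.
\end{lemma}

\begin{proof}
Fix $n$ and work in $(\beta S)^{n+1}$. Write $\bar p:=(p,\ldots,p)$ for
$p\in\beta S$, and put
\[
I_m:=\Bigl\{\Bigl(a\prod_{t\in\alpha}y_{l,t}\Bigr)_{l=0}^{n}:
a\in S,\ \alpha\in\fin,\ \min\alpha>m\Bigr\},\qquad
I:=\bigcap_{m\in\omega}\cl I_m .
\]
The sets $I_m$ are nonempty and decreasing, so $I$ is nonempty and compact. It
suffices to show that $\bar e\in I$, for then the neighbourhood
$(\cl A)^{n+1}$ of $\bar e$ meets every $I_m$.

If $u\in I_m$ is given by $a$ and $\alpha$, and $s\in S$, then commutativity
yields $uI_{\max\alpha}\subseteq I_m$ and $\bar su=u\bar s\in I_m$. Taking
limits in the right factor, by (U2), we get $uq,\ \bar sq,\ u\bar p\in\cl I_m$
for all $q\in I$ and $p\in\beta S$. Taking limits in the left factor now gives
\begin{equation}\label{ideal}
II\subseteq I,\qquad \bar pI\subseteq I,\qquad I\bar p\subseteq I
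\qquad(p\in\beta S).
\end{equation}

Hence each set $D_j:=\{q\in I:q_0=\cdots=q_j\}$, $0\le j\le n$, is compact and
closed under multiplication, and $D_0=I\neq\emptyset$. Suppose that $j<n$ and
$D_j\ne\emptyset$. By (U3) there is an idempotent $q\in D_j$. Put $p:=q_0$ and
$z:=q_{j+1}$. The element $\bar p\,q\,\bar z$ of $I$ has the entry $ppz=pz$ in
coordinates $0,\ldots,j$ and the entry $pzz=pz$ in coordinate $j+1$. So
$D_{j+1}\neq\emptyset$.

By induction $D_n\ne\emptyset$, which says that $\{p\in\beta S:\bar p\in I\}$
is nonempty. By \eqref{ideal} this set is a two-sided ideal of $\beta S$, so
it contains $e$.
\end{proof}

Next we adjoin the separator. Add a new identity $1$ to $S$, and let $M$ be
the set of nonempty finite tuples over $S\cup\{1\}$, written
$s_1\sep\cdots\sep s_j$, with the multiplication
\[
(s_1\sep\cdots\sep s_j)(t_1\sep\cdots\sep t_h)
:=s_1\sep\cdots\sep(s_jt_1)\sep\cdots\sep t_h .
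\]
This is a monoid containing $S$ as a subsemigroup. We regard $\#$ itself as
the element $1\sep1$ of $M$, so that $s_1\sep\cdots\sep s_j$ is the product of
the symbols in it. In the finite sets of products defined below, factors may
be repeated and the empty product $1$ is included.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $e\in\beta S\subseteq\beta M$ be a nonprincipal minimal idempotent of
$\beta S$. For distinct $s_1,\ldots,s_k\in S$, let $c(s_1\sep\cdots\sep s_k)$
be the least $i$ with $\{s_1,\ldots,s_k\}\in A_i$. Put $c=0$ on the rest of
$M$, and extend $c$ to a continuous map $\beta M\to\{0,\ldots,r\}$. Let
$V\subseteq\beta M$ be the finite set of products of at most $2k$ factors from
$\{e,\#\}$.

\smallskip
\emph{Construction.} Suppose that $a_j$ and $\alpha_j$ have been chosen for
$j<n$, and write
\[
X_j:=\Bigl\{a_j\prod_{t\in\alpha_j}y_{l,t}:0\le l\le j\Bigr\}.
\]
Let $U_n\subseteq M$ be the finite set of products of at most $2n$ factors
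from $\{\#\}\cup\bigcup_{j<n}X_j$. For $u\in U_n$ and $v\in V$, the map
$p\mapsto c(upv)$ is continuous on $\beta S$ by (U2). By (U1), and because $e$
is nonprincipal,
\[
G_n:=\{x\in S\setminus U_n:\ c(uxv)=c(uev)
\text{ for all }u\in U_n,\ v\in V\}\in e .
\]
Use Lemma~\ref{J} to choose $a_n$ and $\alpha_n$ with $X_n\subseteq G_n$ and,
if $n>0$, with $\alpha_n>\alpha_{n-1}$.

\smallskip
\emph{Verification.} Let $g\in\Phi$ and put
$x_n:=a_n\prod_{t\in\alpha_n}y_{g(n),t}\in X_n$. Given $F_1<\cdots<F_k$, write
out
\[
w:=\Bigl(\prod_{n\in F_1}x_n\Bigr)\sep\cdots\sep
\Bigl(\prod_{n\in F_k}x_n\Bigr)
\]
as a string of separators and letters $x_n$, with the indices increasing.
Replace the letters by $e$, one at a time, from right to left. When $x_n$ is
reached, the string has the form $ux_nv$. Here $u$ consists of at most $n$
letters $x_j$ with $j<n$, each followed by at most one separator, so
$u\in U_n$. The part $v$ consists of copies of $e$ and at most $k-1$
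separators, so $ee=e$ gives $v\in V$. As $x_n\in G_n$, the replacement does
not change the value of $c$. After the last replacement we obtain
\[
c(w)=c(\underbrace{e\sep\cdots\sep e}_{k\text{ copies of }e})=:i,
\]
a value that depends neither on $g$ nor on $F_1,\ldots,F_k$.

The $x_n$ are distinct, since $x_n\notin U_n$ while $x_j\in U_n$ for $j<n$.
The case $w=x_0\sep\cdots\sep x_{k-1}$ therefore shows that $i\neq0$. By the
definition of $c$, the $k$ entries of every $w$ as above are thus distinct and
form a member of $A_i$.
\end{proof}

The simultaneous version given in \cite{B} comes from the same construction.

\begin{corollary}
Let $S$, $y_{l,t}$ and $k$ be as in Theorem~\ref{main}, and let each of
$[S]^1,\ldots,[S]^k$ be finitely coloured. Then there are $a_0,a_1,\ldots$ in
$S$ and $\alpha_0<\alpha_1<\cdots$ in $\fin$ such that, for each
$m\in\{1,\ldots,k\}$,
\[
\bigcup_{g\in\Phi}\Bigl[\FP\Bigl(\Bigl\langle
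a_n\prod_{t\in\alpha_n}y_{g(n),t}\Bigr\rangle_{n=0}^\infty\Bigr)\Bigr]^m_<
\]
is a monochromatic subset of $[S]^m$.
\end{corollary}

\begin{proof}
Take the colours to be positive integers. For $1\le m\le k$ and distinct
$s_1,\ldots,s_m\in S$, let $c(s_1\sep\cdots\sep s_m)$ be the colour of
$\{s_1,\ldots,s_m\}$, and put $c=0$ elsewhere on $M$. Carry out the
construction with this $c$. The verification applies to $F_1<\cdots<F_m$ for
each $m\le k$.
\end{proof}

\section{Conclusion}

The proof in \cite{B} defines a hierarchy of sets $B_t(E,i)$ by downward
induction on $t$, refines them by the operation $A\mapsto A^\star$, builds a
tree by an induction that keeps all block products inside the refined sets,
and then runs a second induction through the tree. The tensor product approach
of \cite{GP} relies on a similar hierarchy, taken from \cite{BHW}.

None of these objects is needed above. Once the separator belongs to the
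semigroup, lengthening a product and starting the next one are the same
operation, and the continuity of $p\mapsto c(upv)$ deals with both. Moreover,
$G_n$ belongs to $e$ whatever the earlier choices were. The one remaining
recursion therefore has no induction hypothesis about colours to maintain, and
the equation $ee=e$ is used only after the sequences have been chosen. Finally,
the ingredient that is usually drawn from the Hales--Jewett Theorem or from the
structure theory of $K(\beta S)$ is proved here directly, from Ellis's lemma
and the identity $ppz=pzz$ for idempotents $p$ and $z$.

\begin{thebibliography}{99}

\bibitem{B} M. Beiglb\"ock, A multidimensional Central Sets Theorem,
\emph{Combin. Probab. Comput.} \textbf{15} (2006), 807--814; arXiv:0807.1451.

\bibitem{BFHK} V. Bergelson, H. Furstenberg, N. Hindman and Y. Katznelson,
An algebraic proof of van der Waerden's theorem,
\emph{Enseign. Math.} \textbf{35} (1989), 209--215.

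\bibitem{BH} V. Bergelson and N. Hindman, Ultrafilters and multidimensional
Ramsey theorems, \emph{Combinatorica} \textbf{9} (1989), 1--7.

\bibitem{BHW} V. Bergelson, N. Hindman and K. Williams, Polynomial extensions
of the Milliken--Taylor Theorem, \emph{Trans. Amer. Math. Soc.} \textbf{366}
(2014), 5727--5748.

\bibitem{CZ} E. Colla and D. Zambella, Ramsey's coheirs,
\emph{J. Symb. Log.}, doi:10.1017/jsl.2019.93; arXiv:1901.04363.

\bibitem{D} M. Di Nasso, A new ultrafilter proof of Van der Waerden's theorem,
arXiv:2603.04043 (2026).

\bibitem{DGL} M. Di Nasso, I. Goldbring and M. Lupini, \emph{Nonstandard
Methods in Ramsey Theory and Combinatorial Number Theory}, Lecture Notes in
Math. 2239, Springer, 2019.

\bibitem{ER} P. Erd\H{o}s and R. Rado, Combinatorial theorems on
classifications of subsets of a given set,
\emph{Proc. London Math. Soc.} (3) \textbf{2} (1952), 417--439.

\bibitem{F} H. Furstenberg, \emph{Recurrence in Ergodic Theory and
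Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{FK} H. Furstenberg and Y. Katznelson, Idempotents in compact
semigroups and Ramsey theory, \emph{Israel J. Math.} \textbf{68} (1989),
257--270.

\bibitem{G} A. Ghosh, Revisiting the Hales--Jewett Theorem,
arXiv:2604.23766 (2026).

\bibitem{GP} S. Goswami and S. K. Patra, Multidimensional Stronger Central
Sets Theorem and its polynomial extension, arXiv:2405.07296 (2024).

\bibitem{H} N. Hindman, Finite sums from sequences within cells of a partition
of $N$, \emph{J. Combin. Theory Ser. A} \textbf{17} (1974), 1--11.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech
Compactification: Theory and Applications}, 2nd ed., de Gruyter, 2012.

\bibitem{M} K. Milliken, Ramsey's theorem with sums or unions,
\emph{J. Combin. Theory Ser. A} \textbf{18} (1975), 276--290.

\bibitem{T} A. Taylor, A canonical partition relation for finite subsets of
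$\omega$, \emph{J. Combin. Theory Ser. A} \textbf{21} (1976), 137--146.

\bibitem{vdW} B. L. van der Waerden, Beweis einer Baudetschen Vermutung,
\emph{Nieuw Arch. Wisk.} \textbf{15} (1927), 212--216.

\end{thebibliography}

\end{document}
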